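\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S^1}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\A{\mathcal A}
\def\Rg{\mathcal R}
\def\Bb{\mathbf B}
\def\lam{\lambda}
\def\lap{\Delta}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\w{\omega}
\def\la{\langle}
\def\ra{\rangle}
\def\ax{\langle x\rangle}
\def\tR{\tilde R}

\begin{document}
\title[Wave operators for $\lap^2+V$ on $\R^2$ at critical decay]{The $L^p$-boundedness of wave operators for fourth order Schr\"odinger operators on $\R^2$ with critically decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

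\begin{abstract}
We find the optimal decay of the potential for the $L^p$-boundedness of the wave operators of $H=\lap^2+V$ on $\R^2$. If $V\in L^1$, $\int_{|x|>R}|V|dx=o(R^{-2})$ and $H$ is regular at zero, they are of weak type $(1,1)$ and are bounded in $L^p$ exactly for $1<p<\infty$. If $\ax^2\log(2+|x|)V\in L^1$, we determine the range of $p\in(1,\infty)$ for every singularity at zero. Positive eigenvalues are allowed. Boundedness can fail for all $p\ne2$ if $o$ is replaced by $O$ in the first condition, or the logarithm by a function of slower growth in the second.
\end{abstract}
\maketitle

\section{Introduction, Theorems}

Let $V\in L^1(\R^2)$ be real and
\[
H=H_0+V(x),\qquad H_0=\lap^2,\qquad x\in\R^2 .
\]
As $|V|^{1/2}(H_0+1)^{-1/2}$ is Hilbert--Schmidt, $H$ is self-adjoint with form domain $H^2(\R^2)$, and its resolvent differs from that of $H_0$ by a trace class operator. Hence the wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete (\cite{Yaf}). Their $L^p$-bounds carry estimates for Fourier multipliers over to $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$. These bounds are governed by the spaces of zero energy solutions
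\[
\N_a=\{\psi\in C(\R^2)\colon (\lap^2+V)\psi=0,\ |\psi(x)|\le C\ax^a\},\qquad \ax=(1+|x|^2)^{1/2}.
\]

\begin{definition}
$H$ is \emph{regular} at zero if $\N_1=\{0\}$. A \emph{decaying resonance} is a $\psi\in\N_0$ which tends to $0$ at infinity and is not in $L^2$.
\end{definition}

We recall what is known. For $-\lap+V$ on $\R^2$ the range of $p\in(1,\infty)$ was determined by Yajima \cite{Y}, and the endpoints were settled by Cheng, Miao and Yao \cite{CMY}. For $\lap^2+V$ in other dimensions see \cite{GG,EG,MWY} and the references in \cite{CSWY}. On $\R^2$, Galtbayar and Yajima \cite{GY} proved boundedness for $1<p<\infty$ when $H$ is regular at zero and has no positive eigenvalues, $\ax^3V\in L^{4/3}$ and $\ax^{10+\ep}V\in L^1$. Cheng, Soffer, Wu and Yao \cite{CSWY} then treated the singularity of the $k$-th kind, $0\le k\le4$, for $|V|\le C\ax^{-12-4k-\ep}$, again without positive eigenvalues. They obtain $1<p<\infty$ if there is neither a decaying resonance nor a zero eigenvalue, $1<p\le2$ otherwise, and unboundedness for $p>2$ if there is a decaying resonance. They mention the failure at $p=1,\infty$ in the regular case as expected.

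We use the following two conditions. The second implies the first.
\begin{gather}
V\in L^1(\R^2),\qquad \int_{|x|>R}|V(x)|dx=o(R^{-2})\quad(R\to\infty);\tag{A}\\
\ax^2\log(2+|x|)V\in L^1(\R^2).\tag{B}
\end{gather}
Condition (A) holds if $\ax^2V\in L^1$, or if $V\in L^1$ and $V=o(|x|^{-4})$. In the next two theorems $H$ may have positive eigenvalues.

\begin{theorem}\label{T1}
Suppose {\rm(A)} and that $H$ is regular at zero, or only that $\N_{1/2}=\{0\}$. Then $W_\pm$ and $W_\pm^*$ are of weak type $(1,1)$, and they are bounded in $L^p(\R^2)$ if and only if $1<p<\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose {\rm(B)}. Then $W_\pm$ are of weak type $(1,1)$ and bounded in $L^p(\R^2)$ for $1<p\le2$. They are bounded for all $2<p<\infty$ if $H$ has no decaying resonance, and for no $p>2$ if it has one.
\end{theorem}

Both decay conditions are optimal.

\begin{theorem}\label{T3}
In each of the following classes there is a real $V$ such that $W_\pm$ are unbounded in $L^p(\R^2)$ for every $p\neq2$.
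\begin{enumerate}
\item $|V(x)|\le C\ax^{-4}$, and $H$ is regular at zero and has no positive eigenvalues.
\item $V\in C^\infty$ and $\ax^2m(x)V\in L^1$, where $m\ge1$ is any given continuous function with $m(x)=o(\log|x|)$ at infinity.
\end{enumerate}
\end{theorem}

Thus the weight $\ax^{10+\ep}$ in the theorem of \cite{GY} can be lowered to $\ax^2$ and to no smaller power, and its hypotheses on $L^{4/3}$ and on positive eigenvalues can be dropped. We do not decide the strong bounds at $p=1,\infty$ for all singular $H$.

We do not expand the resolvent at zero. Instead we rescale each dyadic range of energies to unit size and prove uniform estimates by compactness. The only obstruction is the Bessel function $K_0$, which may appear as an embedded eigenfunction in the limit. The logarithm in (B) is what excludes it. In \S2 we collect preliminaries, in \S3 we study $\N_a$, and in \S4 we estimate the resolvent. Theorems \ref{T1} and \ref{T2} are proved in \S5 and Theorem \ref{T3} in \S6. The proof of one lemma on resonances is postponed to the appendix.

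It suffices to treat $W=W_-$, as $W_+$ is its complex conjugate. We write $B_r=\{|x|<r\}$, $I=[1/2,2]$, $\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\xi}u\,dx$ and $\mathcal D_*=\{u\colon \hat u\in C_0^\infty(\R^2\setminus0)\}$. $C_b$ is the space of bounded continuous functions. The function $\chi\in C_0^\infty(B_1)$ is radial and equals $1$ on $B_{1/2}$, and $G(x)=(8\pi)^{-1}|x|^2\log|x|$ is the fundamental solution of $\lap^2$. For $h>0$ we set
\[
V_h(x)=h^{-4}V(x/h),\qquad H_h=\lap^2+V_h,\qquad A^{[h]}=\delta_hA\delta_h^{-1},\quad \delta_hu(x)=u(hx).
\]
The wave operator $W_h$ of $H_h$ satisfies $W_h^{[h]}=W$.

\section{Preliminaries}

\subsection{Free resolvent and outgoing functions}
The operator $R_0(\lam)=(H_0-\lam^4-i0)^{-1}$, $\lam>0$, is convolution with
\[
\Rg_\lam(x)=\frac{i}{8\lam^2}\Big(J_0+iY_0+\frac{2i}\pi K_0\Big)(\lam|x|).
\]
The logarithms at $x=0$ cancel and, locally uniformly in $\lam$,
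\begin{equation}\label{free}
|\partial_\lam^j(e^{-i\lam|x|}\nabla^k\Rg_\lam(x))|\le C_j\ax^{-1/2},\qquad k=0,1,\quad j\ge0 .
\end{equation}
We have $\operatorname{Im}R_0(\lam)=\gamma_\lam^*\gamma_\lam$, where $\gamma_\lam f(\w)=\sqrt\pi(2\lam)^{-1}\hat f(\lam\w)$, $\w\in\Sp$.

We call $u$ \emph{outgoing} if $u=R_0(\lam)\nu$ with $\nu\in L^1$, and we call $\A u=\gamma_\lam\nu$ its amplitude. If $u,\lap^2u\in L^1$, then $u$ is outgoing and $\A u=0$. Since $V$ is real, outgoing functions satisfy
\begin{equation}\label{flux}
\|\A u\|_{L^2(\Sp)}^2=\operatorname{Im}\int u\,\overline{(H-\lam^4)u}\,dx .
\end{equation}

If $u,\lap^2u\in L^1(O)$, with $O$ bounded and open, then $u-G*(1_O\lap^2u)$ is biharmonic in $O$. So a set of functions for which these two norms are bounded is precompact in $C(O)\cap W^{3,1}_{loc}(O)$. By scaling,
\begin{equation}\label{loc0}
|u(x)|\le Cd^{-2}\|u\|_{L^1(x+B_d)}+Cd^2\|\lap^2u\|_{L^1(x+B_d)} .
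\end{equation}
Under (A) we have $\int_{|x|>\ep}\ax^s|V_h|dx\to0$ as $h\to0$, for $s<2$ and $\ep>0$. Let $O'\Subset O\Subset\R^2\setminus0$. Use \eqref{loc0} with $d=\frac12\operatorname{dist}(x,\partial O)$ to estimate $\sup_O d^2|u|$. The term $V_hu$ can then be absorbed, and for small $h$ and continuous $u$ we get
\begin{equation}\label{loc}
\|u\|_{L^\infty(O')}+\|u\|_{W^{3,1}(O')}+\|\lap^2u\|_{L^1(O')}\le C(\|u\|_{L^1(O)}+\|H_hu\|_{L^1(O)}).
\end{equation}

\subsection{Positive eigenvalues}
\begin{lemma}\label{eig}
Let $\ax^{7/4}V\in L^1$ and $\lam>0$. Then $1+R_0(\lam)V$ is invertible in $C_b$ if and only if $\lam^4$ is not an eigenvalue of $H$. The eigenfunctions satisfy $\|\ax^N\psi\|_\infty\le C_N\|\psi\|_2$ for all $N$, locally uniformly in $\lam$ and $\|\ax^{7/4}V\|_1$. The eigenvalues in a compact subset of $(0,\infty)$ have finite total multiplicity.
\end{lemma}
\begin{proof}
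The operator $R_0(\lam)V$ is compact by \eqref{free}, and eigenfunctions satisfy $\psi=-R_0(\lam)V\psi$. Conversely, this equation and \eqref{flux} give $\gamma_\lam V\psi=0$. Agmon's theorem \cite[Theorem 3.2]{Ag} implies
\[
\|\ax^{s-5/4}(-\lap-\lam^2-i0)^{-1}g\|_2\le C\|\ax^sg\|_2\qquad\text{if } s>1/2,\ \gamma_\lam g=0,
\]
locally uniformly in $\lam$. Take $g=(-\lap+\lam^2)^{-1}V\psi$, for which $\|\ax^sg\|_2\le C\|\ax^sV\psi\|_1$. With \eqref{loc0}, this bounds the $L^2$ and $L^\infty$ norms of $\ax^{N+1/2}\psi$ by $C\|\ax^N\psi\|_\infty$ for $N\ge0$. So $\psi$ is an eigenfunction, and $\|\psi\|_\infty\le C\|\psi\|_{H^2}\le C\|\psi\|_2$. Iteration gives the decay. The normalized eigenfunctions in question therefore form a precompact subset of $L^2$, which proves the last claim.
\end{proof}

There are no large eigenvalues, since $\|\Rg_\lam\|_\infty=C\lam^{-2}$. Suppose there are finitely many positive eigenvalues $E_j$, with eigenprojections $P_j$, and set
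\begin{equation}\label{F}
F=-\sum(E_j+1)P_j .
\end{equation}
The kernel of $F$ decreases rapidly. The operator $H+F$ has the same wave operators as $H$ and no positive eigenvalues. The proof above shows that $1+R_0(\lam)(V+F)$ is invertible for all $\lam>0$.

\subsection{Stationary representation formula}
Let $R(\lam)=(1+R_0(\lam)V)^{-1}R_0(\lam)\colon L^1\to C_b$. Thus $R(\lam)f$ is the unique outgoing solution of $(H-\lam^4)u=f$. Let
\[
\Pi(\lam)u(x)=\frac\lam{2\pi}\int_{\Sp}e^{i\lam x\w}\hat u(\lam\w)d\w=\frac\lam{2\pi}\int J_0(\lam|x-y|)u(y)dy .
\]
The Abel mean $\ep\int_{-\infty}^0e^{\ep t}e^{itH}e^{-itH_0}u\,dt$ equals $u-\int_0^\infty(H-\lam^4-i\ep)^{-1}V\Pi(\lam)u\,d\lam$. The free resolvent kernel converges uniformly as $\ep\to0$. Hence, if $u\in\mathcal D_*$ and $R(|\xi|)$ exists on the support of $\hat u$,
\begin{equation}\label{sta}
Wu=\int_0^\infty(1-R(\lam)V)\Pi(\lam)u\,d\lam .
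\end{equation}
The same holds with $V+F$ in place of $V$.

\subsection{Sums of dyadic pieces}
Fix $\beta\in C_0^\infty((1/2,2))$ with $\sum_{h\in2^{\mathbb Z}}\beta(\lam/h)=1$. For integral operators $T(\lam)$ let
\[
\Omega(T)=\int\beta(\lam)R_0(\lam)T(\lam)\Pi(\lam)d\lam,\qquad
\|T\|_*=\|T\|_{C^1(I,\mathcal L_1)}+\|T\|_{C^2(I,\mathcal L_{1/4})},
\]
where $\mathcal L_s$ has the norm $\iint(\la z\ra+\la z'\ra)^s|T(z,z')|dzdz'$. As in \cite{Y,GY}, we regard $\Omega(T)$ as a superposition of translated radial operators.

\begin{proposition}\label{CZ}
Let $\|T_h\|_*\le1$ for $h\in2^{\mathbb Z}$. Then the finite sums $A=\sum\Omega(T_h)^{[h]}$ and their adjoints are uniformly of weak type $(1,1)$, and uniformly bounded in $L^p$ for each $1<p<\infty$.
\end{proposition}
\begin{proof}
Let $r=|x-z|$ and $s=|y-z'|$. Since $J_0(\lam|x|)=8\lam^2\operatorname{Im}\Rg_\lam(x)$, \eqref{free} and two integrations by parts in $\lam$ bound the kernel $K(x,y)$ of $\Omega(T)$, and its gradient, by
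\[
C\iint\la r\ra^{-1/2}\la s\ra^{-1/2}\la r-s\ra^{-2}\sum_{j\le2}\int_I|\partial_\lam^jT(\lam,z,z')|d\lam\,dzdz' .
\]
Now $\int_0^\infty\la r\ra^{1/2}\la s\ra^{-1/2}\la r-s\ra^{-7/4}dr\le C$. Therefore
\[
\sup_y\int(|K|+|\nabla K|)\la|x|-|y|\ra^{1/4}dx\le C\|T\|_* ,
\]
and likewise with $x$ and $y$ exchanged. So, for $|y-y'|\le d$, the kernels of $A$ and $A^*$ satisfy
\begin{equation}\label{Hor}
\int_{||x|-|y||\ge2d}|A(x,y)-A(x,y')|dx\le C\sum_h\min(hd,(hd)^{-1/4})\le C .
\end{equation}

Next, for $k=0,1$ we have $|\Pi(\rho)v(z)|\le C\rho\la\rho z\ra^k\|\hat v(\rho\,\cdot)\|_{H^{-k}(\Sp)}$. In
\[
R_0(\lam)v=\int_0^\infty(\rho^4-\lam^4-i0)^{-1}\Pi(\rho)v\,d\rho
\]
use the $L^2$-bound of the Hilbert transform for $1/4<\rho<4$ and Schwarz' inequality elsewhere. It follows that $R_0(\lam)v(z)$ and $\Pi(\lam)v(z)$ have $L^2(I)$-norms at most $C\la z\ra^k[v]_k$, where
\[
[v]_k^2=\int_0^\infty\min(\rho,\rho^{-1})\|\hat v(\rho\,\cdot)\|^2_{H^{-k}(\Sp)}\rho\,d\rho .
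\]
As $\sup_\lam|T(\lam,z,z')|\in\mathcal L_1$, we get $|\int v\,\Omega(T)u\,dx|\le C\|T\|_*[v]_k[u]_{1-k}$. Rescale and sum over $h$ by Schwarz' inequality. The Fourier transform commutes with rotations and $L^1(\Sp)\subset H^{-1}(\Sp)$, so
\begin{equation}\label{L2}
\|Au\|_2^2+\|A^*u\|_2^2\le C\int_0^\infty\|u(r\,\cdot)\|_{L^1(\Sp)}^2r\,dr\le C\|u\|_2^2 .
\end{equation}

We now make a Calder\'on--Zygmund decomposition in the radius only. Given $t>0$, let $I_j\subset[0,\infty)$ be the maximal dyadic intervals on which the $r\,dr$-average of $\|u(r\,\cdot)\|_{L^1(\Sp)}$ exceeds $t$. For $r\in I_j$ let $g(r\w)$ be the $r\,dr$-average of $u(\cdot\,\w)$ over $I_j$, and let $g=u$ elsewhere. Then $\|g(r\,\cdot)\|_{L^1(\Sp)}\le4t$, and \eqref{L2} gives $\|Ag\|_2^2\le Ct\|u\|_1$. The set $\{|x|\in\bigcup5I_j\}$ has measure at most $C\|u\|_1/t$. Outside it $A(u-g)$ has $L^1$-norm at most $C\|u\|_1$ by \eqref{Hor}, because $u-g$ has mean zero over $I_j$ on each ray. Thus $A$ is of weak type $(1,1)$, and so is $A^*$. Interpolation and duality finish the proof.
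\end{proof}

\section{Zero energy solutions}

We use Taylor remainders of $G$, as in the theory of elliptic operators in weighted spaces (cf.\ \cite{McO}). For $n=2,3$ let
\[
k_n(x,y)=G(x-y)-\sum_{|\alpha|\le n}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha G(x),
\]
and let $k_1(x,y)=G(x-y)-G(x)+y\cdot\nabla G(x)-G(y)$. These kernels are homogeneous of degree $2$, since the same expressions vanish when $G$ is replaced by $|x|^2$. For $|x|=1$ and $s=|y|$, the kernels $k_1,k_2,k_3$ are bounded by multiples of $s^2|\log s|$, $s^3$, $s^4$ as $s\to0$, and of $s\log s$, $s^2\log s$, $s^3$ as $s\to\infty$. In particular
\begin{equation}\label{kn}
|k_n(x,y)|\le C_a|x|^a|y|^{2-a},\qquad n<2-a<n+1 .
\end{equation}

We shall repeatedly use the following \emph{absorption argument}. Let $w_0,w_1>0$ be weights, and suppose $\psi=c-\int k(\cdot,y)V\psi\,dy$ for $|x|\ge1$. Suppose also that $c-\int_{|y|\le R}kV\psi\,dy=O(w_0)$ for each $R$, and that for large $R$
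\begin{equation}\label{abs}
\int_{|y|>R}|k(x,y)V(y)|w_i(y)dy\le\tfrac12w_i(x),\qquad |x|\ge1,\quad i=0,1 .
\end{equation}
Then $\psi=O(w_1)$ implies $\psi=O(w_0)$, because $\sup_{|x|\ge1}|\psi|/(w_0+tw_1)$ is bounded independently of $t>0$.

\begin{lemma}\label{Fred}
Suppose {\rm(A)} and let $a\in(-2,1)\setminus\mathbb Z$. Then $\N_a$ is finite dimensional and depends only on the integer part of $a$. If $0<h\le1$, $w$ is continuous with support in $B_1$, and $H_hw\in L^1$, then there is $\psi\in\N_a$ such that
\begin{equation}\label{dec}
|w(x)-\psi(x/h)|\le C_a(|x|+h)^a\|H_hw\|_1,\qquad x\in\R^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $n<2-a<n+1$, $X_a=\ax^aC_b$ and
\[
\|f\|_{Y_a}=\|f\|_{L^1(B_1)}+\sup_{R\ge1}R^{2-a}\|f\|_{L^1(R<|x|<2R)} .
\]
By \eqref{kn} with $a\pm\ep$, we have $\int|k_n(x,y)f(y)|dy\le C|x|^a\|f\|_{Y_a}$ for $|x|\ge1$.

Let $u\in X_a$ and $f=\lap^2u\in Y_a$. Testing against $x^\alpha\chi(x/R)$ shows that $\int x^\alpha f\,dx=0$ for $|\alpha|\le n$. Hence $u-\int k_nf\,dy$ is biharmonic in $\R^2$, and Liouville's theorem gives
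\begin{equation}\label{rep}
u(x)=c+\int k_n(x,y)f(y)dy,\qquad\text{with } c=0\text{ if }a<0 .
\end{equation}
By (A), $\|1_{|x|>R}\ax^aV\|_{Y_a}\to0$ as $R\to\infty$. The absorption argument with two power weights thus shows that $\N_a$ depends only on $n$. It also follows that, for some $R$,
\[
\|u\|_{X_a}\le C(\|Hu\|_{Y_a}+\|u\|_{L^\infty(B_R)}).
\]
Restriction to $B_R$ is compact on sets where $\|u\|_{X_a}+\|Hu\|_{Y_a}$ is bounded. Hence $\dim\N_a<\infty$ and $\operatorname{dist}_{X_a}(u,\N_a)\le C\|Hu\|_{Y_a}$. For $u(x)=w(hx)$ this gives \eqref{dec}.
\end{proof}

If $\N_{1/2}=\{0\}$, then \eqref{dec} for $w=\chi u$ and \eqref{loc} give, for small $h$,
\begin{equation}\label{van}
|u(x)|\le C(|x|+h)^{1/2}(\|u\|_{L^1(B_2)}+\|H_hu\|_{L^1(B_2)}),\qquad|x|\le1 .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{asy}
Suppose {\rm(B)}.
\begin{enumerate}
\item $\N_{-1/2}$ is the space of solutions which tend to $0$ at infinity, and $\N_{-3/2}=\N_{-1/2}\cap L^2$.
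\item One of the following holds.
\begin{enumerate}
\item[(i)] For some $\psi\in\N_0$, $\psi(r\w)$ converges uniformly as $r\to\infty$ to a function of $\w\in\Sp$ with nonzero mean.
\item[(ii)] $\N_{-1/2}$ has a complement $E$ in $\N_{1/2}$ such that every locally uniform limit in $\R^2\setminus0$ of functions $e_n(x/h_n)$, with $e_n\in E$ and $h_n\to0$, is homogeneous of degree $0$.
\end{enumerate}
\item The nonpositive eigenvalues of $H$ have finite total multiplicity.
\end{enumerate}
\end{lemma}

\section{Threshold estimates of the resolvent}

In this section we assume (A), $\lam\in I$, and that $h$ is small. We fix an \emph{admissible} exponent $q$. This means that either $q=2$, or $2<q<\infty$ and $\N_{-1/2}=\N_{-3/2}$. Define
\begin{align*}
\|u\|_{\X^s}&=\|u\|_{L^q(B_1)}+\|\ax^{-s}u\|_{L^\infty(|x|>1)}+\|u\|_{W^{3,1}(2<|x|<3)},\\
\|f\|_{\Y^s}&=\|f\|_{L^q(B_1)}+\|\ax^sf\|_1,
\end{align*}
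and $\X=\X^0$, $\Y=\Y^0$. Let $0\le J\le1$ be smooth and radial, with $J=0$ on $B_2$ and $J=1$ outside $B_3$. Put
\[
Q=JV_h+[\lap^2,J],\qquad Q'=JV_h-[\lap^2,J].
\]
Both are uniformly bounded from $\X^s$ to $\Y^t$ if $s+t<2$. Uniqueness of outgoing solutions shows that the resolvent $R_h(\lam)$ of $H_h$, when it exists, satisfies
\begin{equation}\label{cut}
JR_h=R_0(J-Q'R_h),\qquad R_hJ=(J-R_hQ)R_0 .
\end{equation}

\subsection{Estimate near the origin}
\begin{lemma}\label{inner}
There are $\delta,C>0$ such that continuous solutions of $(H_h-\lam^4)u=f$ in $B_1$ satisfy $\|u\|_{L^q(B_1)}\le CM$, where $M=\|f\|_{L^q(B_1)}+\|u\|_{L^\infty(\delta<|x|<1)}$.
\end{lemma}
\begin{proof}
Let $\delta<1/4$, $\zeta(x)=\chi(x/4\delta)$ and $w=\zeta u$. Then $H_hw=\lam^4w+\zeta f+g$, where $g=[\lap^2,\zeta]u$ is supported in $2\delta\le|x|\le4\delta$, and $\|g\|_1\le C_\delta M$ by \eqref{loc}. Hence
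\[
\|H_hw\|_1\le C\delta\|w\|_2+C_\delta M .
\]
By \eqref{dec} with $a=1/2$, $w=\psi+r$ with $H_h\psi=0$ and $\|r\|_{L^\infty(B_1)}\le C\|H_hw\|_1$. Since $\int(H_hw)\overline{(w-r)}dx=0$,
\[
\lam^4\|w\|_2^2\le C\|H_hw\|_1^2+CM\|w\|_2+C_\delta M^2 .
\]
For small $\delta$ this gives $\|w\|_2\le CM$, which is the case $q=2$.

Let $q>2$. Use \eqref{dec} with $a=-1/q$, so that now $\|r\|_{L^q(B_1)}\le CM$. From $\int(H_hw)\bar\psi\,dx=0$, and \eqref{loc} applied to $\psi$, we obtain $\int_{B_1}|\psi|^2\le CM\|\psi\|_{q'}$. By Lemma \ref{Fred}, $\N_{-1/q}=\N_{-3/2}$ is a finite dimensional subspace of $L^q\cap L^{q'}$. Equivalence of norms and scaling give $\|\psi\|_q\|\psi\|_{q'}\le C\int_{B_1}|\psi|^2$ for small $h$. Thus $\|\psi\|_q\le CM$.
\end{proof}

\subsection{Uniform bounds}
\begin{lemma}\label{lim}
Let $h_n\to0$, $\lam_n\to\lam$, and $f_n\to f$ in $\Y$. Let $u_n$ be outgoing solutions of $(H_{h_n}-\lam_n^4)u_n=f_n$ which are bounded in $\X$. Then a subsequence converges, in $W^{3,1}_{loc}(\R^2\setminus0)$ and uniformly outside each $B_\ep$, to
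\[
u=R_0(\lam)f+P(D)\Rg_\lam ,
\]
where $P$ is a polynomial of degree at most $2$. If $f=0$ and $\|u_n\|_\X=1$, then $u=cK_0(\lam|x|)$ with $c\ne0$.
\end{lemma}
\begin{proof}
Local convergence follows from \eqref{loc}. We have $Ju_n=R_0(\lam_n)(Jf_n-Q'u_n)$, and the function in parentheses converges in $L^1$. So $Ju_n\to Ju$ uniformly, $Ju$ is outgoing, and $\A u_n\to\A(Ju)$.

Since $u\in L^2_{loc}$, we have $(\lap^2-\lam^4)u=f+P(D)\delta_0$ with $P(D)\delta_0\in H^{-4}$, which forces $\deg P\le2$. As $(1-J)u$ has compact support, the formula for $u$ follows.

If $f=0$, then $\A(Ju)=0$ by \eqref{flux}. This means that $P$ vanishes on $|\xi|=\lam$. So $P$ is a multiple of $|\xi|^2-\lam^2$, and $u=cK_0(\lam|x|)$. If $c=0$, Lemma \ref{inner} gives $\|u_n\|_\X\to0$.
\end{proof}

Fix a nonzero $\phi\ge0$ in $C_0^\infty(3<|x|<4)$. Let $\tR(\lam)$ be defined like $R(\lam)$, with $V-i\phi\otimes\phi$ in place of $V$. It will be used only in \S6.

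\begin{proposition}\label{unif}
{\rm(1)} Under the assumptions of Theorem \ref{T1} or \ref{T2} there is $h_0>0$ such that $R_h(\lam)$ exists and is uniformly bounded from $\Y$ to $\X$ for $h\le h_0$, $\lam\in I$.

{\rm(2)} Under {\rm(A)} alone, the same is true of the operator $\tR_h(\lam)$ associated with $V_h-i\phi\otimes\phi$.
\end{proposition}
\begin{proof}
(1) By the Fredholm alternative it suffices to prove $\|u\|_\X\le C\|(H_h-\lam^4)u\|_\Y$ for outgoing $u$. If this fails, Lemma \ref{lim} gives a sequence $u_n\to u=cK_0(\lam|x|)$ with $c\neq0$ and $f_n\to0$. Then $H_{h_n}(\chi u_n)$ converges in $L^1$ to the radial function $g=\lam^4\chi u+[\lap^2,\chi]u$. Since
\[
\lap^2(\chi u)=g-2\pi c(\lap+\lam^2)\delta_0 ,
\]
we have $\int g\,dx=2\pi c\lam^2\ne0$.

Suppose that (i) of Lemma \ref{asy} holds. Passing to the limit in $\int\psi(x/h_n)H_{h_n}(\chi u_n)dx=0$ gives $\int g\,dx=0$, a contradiction.

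Otherwise (ii) holds. In the case of Theorem \ref{T1} it holds with $E=\{0\}$. By \eqref{dec},
\[
\chi u_n(x)=\psi_n^\pm(x/h_n)+O((|x|+h_n)^{\pm1/2}),\qquad\psi_n^\pm\in\N_{\pm1/2} .
\]
Along a subsequence, $\psi_n^\pm(x/h_n)$ converge locally in $\R^2\setminus0$ to biharmonic functions $\Psi^\pm=\chi u+O(|x|^{\pm1/2})$.

The norm of $\psi_n^+-\psi_n^-$ in $\N_{1/2}$ is $O(h_n^{-1/2})$. So its component in $\N_{-1/2}=\N_{-3/4}$, evaluated at $x/h_n$, is $O(h_n^{1/4}|x|^{-3/4})$. By (ii), $\Psi^+-\Psi^-$ is therefore homogeneous of degree $0$. The circular mean of $\Psi^-$ is a combination of $1,\log r,r^2,r^2\log r$ which tends to $0$ at infinity, so it vanishes. Hence the circular mean of $\Psi^+$ is constant. This contradicts $\Psi^+=cK_0(\lam|x|)+O(|x|^{1/2})$ near $0$.

(2) Suppose $\|u_n\|_\X=1$ and $(H_{h_n}-i\phi\otimes\phi-\lam_n^4)u_n\to0$ in $\Y$. By \eqref{flux}, $\int u_n\phi\,dx\to0$. So Lemma \ref{lim} applies with $f=0$ and gives $\int K_0(\lam|x|)\phi\,dx=0$, which is false.
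\end{proof}

By (1) and Lemma \ref{eig}, the positive eigenvalues in Theorems \ref{T1} and \ref{T2} have finite total multiplicity. So \eqref{F} is defined. Since $R(\lam)$ exists for all but finitely many $\lam>0$, there is no singular continuous spectrum.

\subsection{Derivatives}
\begin{proposition}\label{der}
In Proposition \ref{unif}{\rm(1)}, $R_h$ is uniformly bounded in $C^j(I,\Bb(\Y^{4j/5},\X^{4j/5}))$ for $j=0,1,2$.
\end{proposition}
\begin{proof}
This holds for $R_0$, by \eqref{free} and local regularity. At nonreal energies insert $1=(1-J^2)+J^2$ into the resolvent equation, use \eqref{cut}, and pass to the boundary. We obtain a form of Vodev's identity (see \cite{CD}):
\begin{equation}\label{Vod}
R_h(\lam)-R_h(\mu)=(\lam^4-\mu^4)R_h(\lam)(1-J^2)R_h(\mu)+L(\lam)(R_0(\lam)-R_0(\mu))L'(\mu),
\end{equation}
where $L=J-R_hQ$ and $L'=J-Q'R_h$. For $0\le s<2$, $L$ is uniformly bounded in $\X^s$ and $L'$ in $\Y^s$. Also $1-J^2$ maps every $\X^s$ to every $\Y^t$.

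Thus \eqref{Vod} gives the case $j=0$, and with it the norm continuity of $L$ and $L'$. It then gives the case $j=1$, with
\[
\partial_\lam R_h=4\lam^3R_h(1-J^2)R_h+L(\partial_\lam R_0)L' .
\]
Since $4/5+4/5<2$, it follows that $L$ is $C^1$ in $\Bb(\X^{4/5})$ and $L'$ is $C^1$ in $\Bb(\Y^{4/5})$. Differentiating once more gives the case $j=2$.
\end{proof}

For dyadic $h>h_0$ we replace $H$ by $H+F$. We take $J=1$, $\X^s=\ax^sC_b$, $\Y^s=\ax^{-s}L^1$ and $Q=Q'=V_h+F_h$, where $F_h=h^{-4}F^{[1/h]}$. The kernel of $Q$ is a measure whose integral against $(\ax+\la y\ra)^s$, $0\le s<2$, is $O(h^{s-2})$ in total variation. So $R_h\colon\Y\to\X$ is uniformly bounded: use the Neumann series for large $h$, and \S2.2 for the finitely many others. Proposition \ref{der} then holds for these $h$ with the same proof.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Boundedness}
Let $\tilde\beta\in C_0^\infty((0,\infty))$ equal $1$ on $I$. For $e=\Pi(\lam)u$ we have $(1-R_hV_h)e=(J-R_hQ)e$, with $V_h+F_h$ for $V_h$ if $h>h_0$. By \eqref{sta} and \eqref{cut},
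\begin{equation}\label{split}
W_h\beta(|D|)=\beta(|D|)-\Omega(T_h)-Z_h ,
\end{equation}
where
\begin{align*}
T_h(\lam)&=(J-Q'R_h(\lam))Q\tilde\beta(|D|)+(\lap^2-\lam^4)(1-J)\tilde\beta(|D|),\\
Z_h&=(1-J)\int\beta(\lam)R_h(\lam)Q\tilde\beta(|D|)\Pi(\lam)d\lam .
\end{align*}
The kernel $b(x,y)$ of $Q\tilde\beta(|D|)$ is uniformly bounded in $\mathcal L_s$ for every $s<2$. If $h\le h_0$, it vanishes for $x\in B_2$. Apply Proposition \ref{der} to $b(\cdot,y)$. Since $1+\frac45<2$ and $\frac14+\frac85<2$, we get $\sup_h\|T_h\|_*<\infty$. So Proposition \ref{CZ} applies to the terms $\Omega(T_h)$.

We have $Z_h=0$ for $h>h_0$. For $h\le h_0$, two integrations by parts give
\[
\Big\|(1-J)\int\beta(\lam)\lam J_0(\lam|y-z|)R_h(\lam)b(\cdot,y)d\lam\Big\|_\X\le C\la y-z\ra^{-5/2}\|b(\cdot,y)\|_{\Y^{8/5}} .
\]
Hence
\begin{equation}\label{Z}
\|Z_hu\|_\X\le C\|u\|_p,\qquad1\le p\le\infty .
\end{equation}
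Thus $Z_h^{[h]}u$ is supported in $|x|\le3/h$, and its $L^q$-norm is at most $Ch^{2/p-2/q}\|u\|_p$. For $1\le p<q$, any finite sum $Z=\sum Z_h^{[h]}$ therefore satisfies $\|Zu\|_{L^q(|x|>\rho)}\le C\rho^{2/q-2/p}\|u\|_p$. Choose $\rho^2=(\|u\|_p/t)^p$. Then $|\{|Zu|>t\}|\le C\rho^2$, so $Z$ is uniformly of weak type $(p,p)$.

Rescale \eqref{split}, sum over $2^{-N}\le h\le2^N$, and let $N\to\infty$. We find that $W$ is of weak type $(1,1)$ and bounded in $L^p$ for $1<p<q$. Every $q\in[2,\infty)$ is admissible in Theorem \ref{T1}. By Lemma \ref{asy}(1), this is also so in Theorem \ref{T2} when there is no decaying resonance. This proves the bounds for $W$ in both theorems.

Now let $\N_{1/2}=\{0\}$. On $B_2$, $H_hZ_hu$ is given by the formula for $Z_hu$ with $\lam^4\beta$ in place of $\beta$. By \eqref{van} and \eqref{Z}, $|Z_hu(x)|\le C(|x|+h)^{1/2}\|u\|_\infty$. So
\[
|Zu(x)|\le C\sum_{h\le h_0,\ h|x|\le3}(h\ax)^{1/2}\|u\|_\infty\le C\|u\|_\infty .
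\]
Thus $Z^*$ is uniformly bounded in $L^1$, and $W^*$ is of weak type $(1,1)$.

\subsection{The endpoints in Theorem \ref{T1}}
Let $e=J_0(\lam|x|)$ and $e_h=(J-R_hQ)e$. By Proposition \ref{unif} and \eqref{van}, $|e_h|\le C\min(1,(|x|+h)^{1/2})$. By Lemma \ref{lim}, the limit points of $e_h$ as $h\to0$ have the form $e+P(D)\Rg_\lam$ with $\deg P\le2$. The circular mean of such a limit is $e+c_0\Rg_\lam+c_1\lap\Rg_\lam$, and it tends to $0$ at the origin. This forces $c_1=0$ and $c_0=-1/\Rg_\lam(0)$. By scaling, the same holds for all $\lam>0$.

Hence, for radial $u\in\mathcal D_*$, the circular mean of $W_hu$ converges pointwise to
\[
-i\int_0^\infty\Big(Y_0+\frac2\pi K_0\Big)(\lam r)\hat u(\lam)\lam\,d\lam
=\frac2{\pi i}\,{\rm p.v.}\!\int_0^\infty\Big(\frac1{r^2-s^2}+\frac1{r^2+s^2}\Big)u(s)s\,ds .
\]
Here we used $\int_0^\infty K_0(\lam z)J_0(\lam s)\lam\,d\lam=(z^2+s^2)^{-1}$, $\operatorname{Re}z>0$, and its boundary values. In the variable $r^2$, the limit is $-i$ times the Hilbert transform of the even extension of $u$.

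If $W$ were bounded in $L^1$ or $L^\infty$, this operator would satisfy the same bound on radial $u\in\mathcal D_*$. Frequency cut-offs extend the bound to bounded, compactly supported, radial $u$ of mean zero. It fails for $p=\infty$ when $u$ has a jump, and for $p=1$ when $u$ concentrates on two circles. Theorem \ref{T1} is proved. \qed

\subsection{Necessity in Theorem \ref{T2}}
Suppose $W$ is bounded in $L^p$ for some $p>2$. We may assume $p<\infty$. Then $W$ and $W^*$ are both bounded in $L^{p'}$. Let $\psi$ be a solution which tends to $0$. By Lemmas \ref{asy} and \ref{Fred}, $\psi\in L^p$.

For $u\in\mathcal D_*$ we have $Wu\in D(H)\subset L^\infty$. Also $\|H(\chi(x/R)\psi)\|_1\to0$ by \eqref{loc}. Hence $(W\lap^2u,\psi)=0$. As $\lap^2\mathcal D_*=\mathcal D_*$ is dense in $L^{p'}$, $\psi$ annihilates $WL^{p'}$.

So $(g,\psi)=(Pg,\psi)$ for $g\in C_0^\infty$, where $P=1-WW^*$. By \S4.2 and Lemma \ref{asy}(3), $P$ is an orthogonal projection of finite rank. Its range is $PC_0^\infty\subset L^{p'}$. Thus $\psi$ is a finite sum of eigenfunctions, and $\psi\in L^2$. Theorem \ref{T2} is proved. \qed

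\section{Proof of Theorem \ref{T3}}

We turn an exact or approximate embedded eigenvalue into a narrow resonance with a prescribed angular profile. In this section $q=2$, and $K_0$ stands for $K_0(|x|)$.

\subsection{The scattering matrix}
For $\ax^{7/4}V\in L^1$, the operator $S=W_+^*W_-$ acts on $\hat u(\lam\,\cdot)$ by
\[
S(\lam)=1-2i\gamma_\lam V(1+R_0(\lam)V)^{-1}\gamma_\lam^*
\]
(see \cite{Yaf}). Let $s_p(V)$ be the supremum of $\|S(\lam)\|_{\Bb(L^p(\Sp))}$ over those $\lam$ for which the inverse exists. Where it exists, $S(\lam)$ is norm continuous in $\lam$ and in $V\in L^1$. So $s_p$ is lower semicontinuous for the $L^1$-norm. Also $s_p(V_h)=s_p(V)$.

\begin{lemma}\label{Sm}
For $1<p<\infty$ we have $s_p(V)\le\|W\|_{\Bb(L^p)}$.
\end{lemma}
\begin{proof}
The map $U_tv(\xi)=2ite^{-it|\xi|^2}v(2t\xi)$ is unitary, and is a multiple of an isometry of $L^p$. As $t\to\infty$, $U_te^{it\lap}v\to\hat v$ in $L^2$, and also in $L^p$ if $v\in\mathcal D_*$. By the invariance principle (\cite{Yaf}), $(W_+-1)e^{it\lap}\to0$ strongly. So $U_tWe^{it\lap}u\to\widehat{Su}$ in $L^2$. Fatou's lemma gives $\|\widehat{Su}\|_p\le\|W\|_{\Bb(L^p)}\|\hat u\|_p$ for $u\in\mathcal D_*$. Now let $\hat u$ concentrate on a circle.
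\end{proof}

By interpolation with $L^2$, it suffices to find $V$ with $s_p(V)=\infty$ for all rational $p\in(1,\infty)$ other than $2$. For real $g\in C_0^\infty$ with $\gamma_1g\neq0$ let
\[
\varrho_p(g)=\|\gamma_1g\|_p\|\gamma_1g\|_{p'}\|\gamma_1g\|_2^{-2} .
\]
There are real $\eta_k\in C_0^\infty$ such that
\begin{equation}\label{gk}
g_k=e^{-x_1}\lap^2\eta_k\quad\text{satisfy}\quad\varrho_p(g_k)\to\infty\quad\text{for all }p\ne2 .
\end{equation}
Indeed, $\gamma_1g_k=-4\w_1^2\gamma_1(e^{-x_1}\eta_k)$, and the last factor can approximate any real even continuous function uniformly. Take this function to be $1$ plus bumps of height $k^{1/2}$ and width $1/k$ at $\w=(\pm1,0)$.

\begin{lemma}\label{res}
Let $V_n$ be real with $\ax^{7/4}V_n\in L^1$, and let $\ph_n$ be real and continuous with $\int\ph_n\phi\,dx=1$. Suppose that for a constant $M$:
\begin{enumerate}
\item[(a)] The operators $\tR(\lam)$ associated with $V_n$ have norm at most $M$ in $\Bb(\Y,\X)$ for $|\lam-1|\le1/M$. Moreover $\|JV_n\|_1\le M$ and $\|V_n\|_{L^1(|x|>M)}\to0$.
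\item[(b)] $\|\ph_n\|_\X\le M$, and $|\ph_n(x)|\le Me^{-|x|}$ for $|x|>1$.
\item[(c)] $f_n:=(\lap^2+V_n-1)\ph_n=\ep_n(g(\cdot-z_n)+o(1))$ in $\Y$, where $0<\ep_n\to0$ and $|z_n|\to\infty$.
\end{enumerate}
Then $\liminf s_p(V_n)\ge2\varrho_p(g)-C(M)$.
\end{lemma}
\begin{proof}
We drop the index $n$. Put $\tilde Q=JV+[\lap^2,J]-i\phi\otimes\phi$ and $g_z=g(\cdot-z)$. Since $\A u=\A(Ju)$, (a) gives $\|\A\tR f\|_\infty\le C(M)\|f\|_\Y$. Set
\[
v=\tR(\lam)\phi,\qquad d=1+i\int v\phi\,dx,\qquad a=\A v .
\]
Then $(H-\lam^4)v=d\phi$, and \eqref{flux} gives
\begin{equation}\label{ad}
\|a\|_2^2=\operatorname{Re}d-|d|^2 .
\end{equation}

Let $\tau=1-\lam^4$ with $|\tau|\le\ep$. As $\ph$ is outgoing, $v=i\ph-i\tR(f+\tau\ph)$. The kernel of $\tR$ is symmetric, and $\int\ph f\,dx=o(\ep)$ by (b) and (c). Hence
\[
d=\int v(f+\tau\ph)dx=i\tau\|\ph\|_2^2+o(\ep).
\]
Since $\|\ph\|_2\ge\|\phi\|_2^{-1}$, continuity gives a $\lam$ with $\tau=o(\ep)$ at which $d$ is real. Fix this $\lam$.

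We have $\tR g_z=JR_0g_z-\tR\tilde QR_0g_z$, and $\tilde QR_0g_z\to0$ in $\Y$ by (a). Also $\A\ph=0$. Therefore $a=-i\ep(\gamma_\lam g_z+o(1))$ and $|a|=\ep(|\gamma_1g|+o(1))$, uniformly on $\Sp$. By \eqref{ad}, $d=(1+o(1))\|a\|_2^2\ne0$. An outgoing solution of $(H-\lam^4)u=0$ must be a multiple of $v$, so $\lam^4$ is not an eigenvalue.

For $e=\gamma_\lam^*b$ let $\tilde u=Je-\tR\tilde Qe$. By symmetry,
\[
\int\tilde u\phi\,dx=\int e\,(\lap^2-\lam^4)v\,dx=\int_{\Sp}b(\w)a(-\w)d\w=:\alpha .
\]
The function $u=\tilde u-i\alpha d^{-1}v$ solves $(H-\lam^4)u=0$, and $u-e$ is outgoing. Thus
\[
S(\lam)b=b+2i\A(u-e)=b-2i\A\tR\tilde Qe+2\alpha d^{-1}a .
\]
The middle term is bounded pointwise by $C(M)\|b\|_1$. The last term defines a rank one operator of norm $2\|a\|_p\|a\|_{p'}/d$, which tends to $2\varrho_p(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(1)}
Let $C_0$ be a large absolute constant. Let $\mathcal V$ be the set of real $V$ with $|V|\le C_0\ax^{-4}$, which is complete in the $L^1$ metric. The subset $\mathcal V_0$ of those $V\in C_0^\infty$ for which the inequality is strict is dense. Consider the subsets of $\mathcal V$ defined as follows:
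\begin{itemize}
\item[$\mathcal E_n$:] some solution of $H\psi=0$ has $|\psi|\le\ax$ and $\sup_{B_n}|\psi|\ge1/n$;
\item[$\mathcal F_n$:] $H$ has an eigenvalue in $[1/n,n]$;
\item[$\mathcal G_{n,p}$:] $s_p(V)\le n$, where $p\neq2$ is rational.
\end{itemize}
They are closed, by local compactness, Lemma \ref{eig} and semicontinuity respectively. By Baire's theorem it suffices to move a given $V\in\mathcal V_0$ out of each of them by an arbitrarily small change. We use unique continuation for $\lap^2+V$ with bounded $V$ (\cite{Pr}): a solution which vanishes on an open set is zero.

\smallskip\noindent\textbf{Step 1. The sets $\mathcal E_n$.}
For a compactly supported potential and $\psi\in\N_1$, the function $\psi+G*(V\psi)$ is a polynomial. Comparing growth at infinity shows that it is affine and that $V\psi$ is orthogonal to affine functions.

Let $0\le\Theta\in C_0^\infty$ be positive on a disc containing $\operatorname{supp}V$. Suppose $V+t\Theta$ has a nonzero solution $\psi_t=O(\ax)$ for a sequence $t\to0$. After normalization, a subsequence converges locally uniformly to a nonzero $\psi\in\N_1$. The symmetry of $G$ gives $\int\Theta\psi_t\bar\psi\,dx=0$. So $\psi$ vanishes on the disc, a contradiction. Hence $\lap^2+V+t\Theta$ is regular for small $t\ne0$.

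\smallskip\noindent\textbf{Step 2. The sets $\mathcal F_n$.}
This is a Fermi golden rule argument (cf.\ \cite{AHS}). With $F$ as in \eqref{F}, let
\[
u_{\lam,y}=(1+R_0(\lam)(V+F))^{-1}J_0(\lam|\cdot-y|).
\]
Pairing its equation with the eigenfunctions shows that $Fu_{\lam,y}=0$, so $(H-\lam^4)u_{\lam,y}=0$. Moreover $u_{\lam,y}-J_0(\lam|\cdot-y|)\to0$ uniformly as $|y|\to\infty$.

By unique continuation we can choose finitely many points $y_j$ such that no nonzero eigenfunction with positive eigenvalue vanishes at all of them. We can choose them so far from the origin and from each other that the matrix $(u_{\lam,y_k}(y_j))$ is invertible at each positive eigenvalue $\lam^4$. Let $\Theta\in C_0^\infty$ be close to $\sum\delta_{y_j}$. Then no such eigenfunction $\psi$ has $\int\Theta\psi u_{\lam,y_k}dx=0$ for all $k$.

Suppose $V+t\Theta\in\mathcal F_n$ for a sequence $t\to0$, with normalized eigenfunctions $\psi_t$ and eigenvalues $\lam_t^4$. Green's formula gives $\int\Theta\psi_tu_{\lam_t,y_k}dx=0$. By Lemma \ref{eig} a subsequence converges to an eigenfunction of $H$, a contradiction.

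\smallskip\noindent\textbf{Step 3. A simple embedded eigenvalue.}
We glue a solution to $K_0$, as in the known examples of embedded eigenvalues (cf.\ \cite{DMS}). After multiplying $V$ by a constant close to $1$, we can solve $\psi=|x|^2-G*(V\psi)$. Then $H\psi=0$ and $\psi=|x|^2(1-c\log|x|)+O(|x|\log|x|)$. So suitable real multiples $\psi_h$ of $\psi(x/h)$ converge to $|x|^2$ in $C^\infty(\R^2\setminus0)$. Put
\[
\ph=(1-J)\psi_h+JK_0,\qquad U=1\ \text{ on }B_2,\qquad U=1-\lap^2\ph/\ph\ \text{ for }|x|>1 .
\]
For small $h$, $U$ is smooth, supported in $|x|\le3$ and bounded by an absolute constant, and $(H_h+U)\ph=\ph$. The potential $V+h^4U(hx)$ lies in $\mathcal V_0$, and it tends to $V$ in $L^1$ as $h\to0$. Fix $h$ and work with the rescaled potential $V^\flat=V_h+U$.

We make the eigenvalue $1$ simple. Let $\eta\in C_0^\infty$ be real and supported far away. Then $\ph+t\eta$ is an eigenfunction for $V^\flat+\Theta_t$, where $\Theta_t=-t(\lap^2-1)\eta/(\ph+t\eta)$. Suppose the multiplicity does not drop along a sequence $t\to0$. By Lemma \ref{eig}, every real eigenfunction $u$ is then a limit of perturbed eigenfunctions $u_t$. From $\int\Theta_tu_tu\,dx=0$ we get $\int(u^2/K_0)(\lap^2-1)\eta\,dx=0$.

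If this holds for all $\eta$, then $v=u^2/K_0$ solves $(\lap^2-1)v=0$ near infinity. By Rellich's theorem, $L^2$ solutions of this equation near infinity are annihilated by $\lap-1$. This applies to $u$. Hence $|u|\le CK_0$ by the maximum principle, so it also applies to $v$. But $(\lap-1)v=2K_0|\nabla(u/K_0)|^2$. So $u$ is a multiple of $\ph$, by unique continuation. Thus, after finitely many arbitrarily small changes, the eigenvalue is simple. Still $\ph=K_0$ near infinity and on $\operatorname{supp}\phi$.

\smallskip\noindent\textbf{Step 4. The sets $\mathcal G_{n,p}$.}
By \eqref{flux}, an outgoing solution of $(\lap^2+V^\flat-i\phi\otimes\phi-1)u=0$ is an eigenfunction orthogonal to $\phi$, hence zero. So $\tR(\lam)$ is uniformly bounded for $\lam$ near $1$ and potentials near $V^\flat$ in $L^1$. Apply Lemma \ref{res} to the normalized $\ph$ and the potentials $V^\flat+t_jg_k(\cdot-z_j)/K_0$, where $|z_j|\to\infty$ and $t_j\downarrow0$ fast. The constant $M$ does not depend on $k$. By \eqref{gk} we get $s_p>n$ when $k$, and then $j$, is large. \qed

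\subsection{Proof of Theorem \ref{T3}(2)}
Let $\Lambda(x)=\log(\kappa/|x|)$, where $\kappa$ is such that $K_0-\Lambda\to0$ at the origin. The series for $K_0$ gives
\[
K_0=\Phi_0+O(|x|^4|\log|x||),\qquad\Phi_0=\Lambda+\tfrac14|x|^2(\Lambda+1),
\]
and $\lap^2(K_0-\Phi_0)=K_0$ in $\R^2$.

\smallskip\noindent\textbf{Step 1. The potential.}
We construct $V=\sum U_j$ with $U_j\in C_0^\infty$ and $\int\ax^2m|U_j|dx\le2^{-j}c_0$, where $c_0$ is small. At the $j$-th stage, $V^\circ=\sum_{i<j}U_i$ will have a smooth real zero energy solution $\psi^\circ$ which equals $1$ near infinity and $\pm1$ near $0$. We start with $V^\circ=0$ and $\psi^\circ=1$.

Let $\eta=\eta_{k(j)}$, where $k(j)$ takes each value infinitely often. Let $z=(r_j,0)$, with $r_j\ge j$ so large that $\eta(\cdot-z)$ vanishes on $B_4$. Let $\vartheta$ be smooth, with $\vartheta(t)=0$ for $t\le-1$ and $\vartheta(t)=t$ for $t\ge1$. For large $N$ put $t=\log|x|$, $h=\kappa e^{-3N}$ and
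\[
\Psi=1-\frac{\vartheta(t-2N)-\vartheta(t-4N)}N+\frac{\eta(hx-z)}{N^2},\qquad U_j=-\frac{\lap^2\Psi}\Psi .
\]
Here $U_j=0$ wherever $\lap^2\Psi=0$. Apart from its last term, $\Psi$ equals $\Lambda(hx)/N$ for $2N+1\le t\le4N-1$. So $U_j$ is supported in $|t-2N|\le1$, in $|t-4N|\le1$, and in the support of $\eta(hx-z)$. It satisfies $|U_j|\le C_jN^{-1}|x|^{-4}$. Since $m=o(\log|x|)$, the required bound holds for large $N$. The solution for the next stage is $-\psi^\circ\Psi$.

\smallskip\noindent\textbf{Step 2. An approximate eigenfunction.}
Constants in this step may depend on $j$ but not on $N$. By \eqref{kn} and the smallness of $c_0$, the equation
\[
\rho(x)=-\int k_1(y,x)V^\circ(y)(|y|^2+\rho(y))dy
\]
has a real solution in $|x|^{3/2}L^\infty$. It satisfies $\rho=O(|x|\log|x|)$ at infinity and $(\lap^2+V^\circ)(|x|^2+\rho)=c\delta_0$. Testing against $\chi(x/R)\psi^\circ$ and letting $R\to\infty$ gives $c=0$.

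Let $\Gamma$ be the radial solution of $(\lap^2+U_j)\Gamma=0$ in $B_{1/h}$ which equals $|x|^2$ for $t\le2N-1$. The equation reads $\partial_t^2(\partial_t-2)^2\Gamma+|x|^4U_j\Gamma=0$. So for $s=t-2N\ge1$,
\[
\Gamma=|x|^2(1+a_1+a_2s)+e^{4N}(a_3+a_4s),\qquad a_i=O(1/N).
\]
In this region $\Psi$ is harmonic, and Green's formula for $\Gamma$ and $\Psi$ becomes $\Psi\partial_t\lap\Gamma=\lap\Gamma\,\partial_t\Psi$. Hence $\lap\Gamma=4b\Psi$ there, with $b=1+O(1/N)$. On $B_1$ define
\[
\Phi(x)=N(\psi^\circ\Psi)(x/h)+\frac{Nh^2}{4b}(\Gamma+\rho)(x/h).
\]
Since $\lap(\frac14|x|^2(\Lambda+1))=\Lambda$, we have $\Phi-\Phi_0=O(Ne^{-2N})$ for $|x|\ge Ce^{-N}$. For smaller $|x|$ we have $\Phi=O(N)$. Inside $B_1$, the potential $V_h$ is supported in $|x|\le Ce^{-N}$ and is $O(|x|^{-4})$. Also $H_h\Phi=N(4bh^2)^{-1}(U_j\rho)(x/h)$ is $O(N)$ and is supported in that same disc. Therefore $\Phi-\Phi_0$ and
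\[
(H_h-1)(K_0+\Phi-\Phi_0)=H_h\Phi+V_h(K_0-\Phi_0)-(\Phi-\Phi_0)
\]
are both $O(Ne^{-N})$ in $L^2(B_1)$.

Let $\ph_j=K_0+\chi(\Phi-\Phi_0)$. The commutator with $\chi$ obeys the same bound, because $\Phi-\Phi_0$ is biharmonic near $\operatorname{supp}\nabla\chi$. Outside $B_1$, $V_h$ consists of
\[
\Theta=-\frac{\lap^2\eta(\cdot-z)}{N\Lambda+\eta(\cdot-z)}
\]
and of a part supported in $|x|\ge ce^N$. The latter has $L^1$-norm $O(e^{-2N})$, whatever the later choices are. Thus $(H_h-1)\ph_j=\Theta K_0+O(Ne^{-N})$ in $\Y$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
Let $\ep_j=K_0(r_j)/(N|\Lambda(z)|)$. Choose $N=N_j$ so large that the last error and $\|\ph_j-K_0\|_\X$ are at most $\ep_j/j$. We have $K_0(|z+x|)/K_0(|z|)\to e^{-x_1}$ and $\Lambda(z+x)/\Lambda(z)\to1$, locally uniformly in $x$. So along those $j$ with $k(j)=k$,
\[
(H_{h_j}-1)\ph_j=\ep_j(g_k(\cdot-z)+o(1))\quad\text{in }\Y .
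\]
The potential $V$ satisfies (A). By Proposition \ref{unif}(2), Lemma \ref{res} applies to $V_{h_j}$ and the normalized $\ph_j$, with $M$ independent of $k$. Hence $s_p(V)\ge2\varrho_p(g_k)-C$ for all $k$, and $s_p(V)=\infty$ for $p\ne2$. \qed

\section{Appendix. Proof of Lemma \ref{asy}}

Let $\ell(x)=\log(2+|x|)$. Under (B), condition \eqref{abs} holds as soon as
\[
|k(x,y)|w_i(y)\le C|y|^2\ell(y)w_i(x),\qquad|x|,|y|\ge1 .
\]
In each use of the absorption argument below, this follows from \eqref{kn} and
\[
|k_1|\le C|y|^2\log(2+|x|/|y|),\quad|k_2|\le C|y|^2\log(1+|y|/|x|),\quad|k_3|\le C|y|^3/|x| ,
\]
or from the bound stated for $\tilde k$.

Let $\psi\in\N_{1/2}$ and $f=-V\psi$, so that \eqref{rep} holds with $n=1$. Absorption with $(w_0,w_1)=(\ell,|x|^{1/2})$ gives $\psi=O(\ell)$. Hence $|y|^2f\in L^1$. For fixed $y$, as $r\to\infty$,
\[
8\pi k_1(r\w,y)=|y|^2\log(r/|y|)+\tfrac12|y|^2+(\w\cdot y)^2+o(1).
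\]
By dominated convergence, $\psi(x)/\log|x|\to A(\psi):=(8\pi)^{-1}\int|y|^2f\,dy$.

Suppose $A(\psi)=0$. Then $k_1$ may be replaced by $\tilde k=k_1-(8\pi)^{-1}|y|^2\log|x|$. For $|x|\ge1$, this kernel is bounded when $|y|\le1$, and is at most $C|y|^2\min(\ell(x),\ell(y))$ in modulus when $|y|\ge1$. Absorption with $(1,\ell)$ shows that $\psi$ is bounded. Dominated convergence then gives, uniformly in $\w$,
\[
\psi(r\w)\to\psi_\infty(\w)=c'+\frac1{8\pi}\int(\w\cdot y)^2f(y)dy .
\]

(1) If $\psi$ tends to $0$, then $A(\psi)=0$ and $\psi_\infty=0$. So all second moments of $f$ vanish, and $\psi=\int k_2f\,dy$. Absorption with $(|x|^{-1/2},1)$ gives $\psi\in\N_{-1/2}$. Absorption with $(|x|^{-1},|x|^{-1/2})$ then gives $\psi=O(|x|^{-1})$. Thus $|y|^3f\in L^1$, and
\[
r\psi(r\w)\to\sum_{|\alpha|=3}\frac{\partial^\alpha G(\w)}{\alpha!}\int(-y)^\alpha f\,dy .
\]
If $\psi\in L^2$, this limit vanishes, so $\psi=\int k_3f\,dy$. Absorption with $(|x|^{-3/2},|x|^{-1})$ gives $\psi\in\N_{-3/2}$. The converse inclusions are clear.

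(2) Suppose (i) fails. Let $E_0$ be a complement of $\N_{-1/2}$ in $\N_0=\ker A$. On $E_0$ the map $\psi\mapsto\psi_\infty$ is injective, and its values have mean zero. Let $E=E_0\oplus\mathbb C\psi^1$ with $A(\psi^1)=1$, or $E=E_0$ if $A=0$. For $e=\psi+\alpha\psi^1$ with $\psi\in E_0$ we have, locally uniformly in $x\neq0$ as $h\to0$,
\[
e(x/h)=\psi_\infty(x/|x|)+\alpha\log(1/h)+o\big(\|\psi_\infty\|_\infty+|\alpha|\log(1/h)\big).
\]
The main term is homogeneous of degree $0$. Since $\psi_\infty$ has mean zero, its supremum norm is comparable to the quantity in parentheses. This proves (ii).

(3) Let $u\in H^2$ vanish at $0$, $(1,0)$ and $(0,1)$. Then $u(x)=(2\pi)^{-1}\int\sigma_x(\xi)\hat u(\xi)d\xi$, where
\[
\sigma_x(\xi)=e^{ix\xi}-1-\sum_jx_j(e^{i\xi_j}-1),\qquad|\sigma_x(\xi)|\le C\ax\min(\ax|\xi|^2,|\xi|,1).
\]
Thus $\int|\sigma_x|^2|\xi|^{-4}d\xi\le C\ax^2\ell(x)$. By (B), the map $\lap u\mapsto|V|^{1/2}u$ is Hilbert--Schmidt on these $u$. So the form of $H$ is strictly positive on a subspace of $H^2$ of finite codimension. \qed

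\end{document}
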